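\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}

\title{An asymptotic form of Tyurin's construction\\
for every principally polarized abelian variety}
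\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Prym-Tyurin variety $(P,\Xi)$ of exponent $e$ comes from a fixed point free
correspondence if and only if a translate of the theta divisor of the Jacobian
meets $P$ properly and has multiplicity $e$ along $\Xi$. We prove this criterion
and show that every principally polarized abelian variety satisfies it up to a
factor arbitrarily close to 1. The proof rests on a density theorem for theta
divisors of vector bundles, valid on every curve.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth irreducible complex projective curve. An abelian subvariety
$P$ of its Jacobian $JX$ is a {\it Prym-Tyurin variety of exponent $e$} if the
canonical polarization restricts to $e$ times a principal polarization $\Xi$.
The standard way to produce one goes back to Tyurin \cite{tyu}. One starts from
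an effective symmetric correspondence $D\subset X\times X$, disjoint from the
diagonal, whose endomorphism satisfies
\[
(\gamma_D-1)(\gamma_D+e-1)=0 .
\]
By a theorem of Kanev \cite{kan} the image of $\gamma_D-1$ is then a Prym-Tyurin
variety of exponent $e$. Besides the classical Prym varieties one obtains in this
way the products of two trigonal Jacobians of Lange, Recillas and Rojas
\cite{lrr}, further products of Jacobians \cite{clrr}, and the general
principally polarized abelian variety of dimension 6 \cite{adfio}.

Welters \cite{wel} showed that every principally polarized abelian variety is a
Prym-Tyurin variety. For a very general one the exponent grows at least
exponentially with the dimension, by Engel and Schreieder \cite{es}. Welters'
curves are complete intersections, and no fixed point free correspondence comes
with them. It is an open problem, recorded by Izadi \cite[\S 3]{iza}, whether
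Tyurin's construction reaches every principally polarized abelian variety.

The purpose of this paper is to solve this problem asymptotically. We first turn
it into a numerical one. Write $L_\alpha$ for the line bundle on $X$ given by
$\alpha\in P$, and choose the divisor $\Xi$ symmetric. Let $\kappa$ be a theta
characteristic with $h^0(\kappa\otimes L_\alpha)=0$ for general $\alpha\in P$.
Comparing classes gives
\begin{equation}\label{eq:bound}
\min_{\alpha\in\Xi}\,h^0(\kappa\otimes L_\alpha)\le e .
\end{equation}
In section 2 we show that $P$ arises from Tyurin's construction exactly when
equality holds for some $\kappa$. Our main result says that one can always come
arbitrarily close to equality.

\begin{thmA}
Let $(P,\Xi)$ be any principally polarized abelian variety of dimension $g\ge2$,
with $\Xi$ symmetric, and let $\eps>0$. There are a smooth irreducible curve $X$,
for which $P$ is a Prym-Tyurin variety of some exponent $e$, and a theta
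characteristic $\kappa$ on $X$ such that
\[
h^0(\kappa\otimes L_\alpha)=0\ \text{ for general }\alpha\in P,\qquad
h^0(\kappa\otimes L_\alpha)\ge(1-\eps)e\ \text{ for all }\alpha\in\Xi .
\]
\end{thmA}

Thus there is no principally polarized abelian variety for which the right hand
side of \eqref{eq:bound} can be lowered by a constant factor. We do not obtain
$\eps=0$, so the problem in its exact form remains open.

The construction is carried out with vector bundles. Let $C$ be a smooth curve
and $A\subset JC$ an abelian subvariety. If $E$ is a vector bundle on $C$ with
$\chi(E)=0$ and $h^0(E\otimes L_\alpha)=0$ for some $\alpha\in A$, the determinant
of cohomology defines a divisor $\Theta_E$ on $A$, supported where
$h^0(E\otimes L_\alpha)>0$. Its numerical class is $\rk E\cdot\Theta_C|_A$. These
divisors can be reducible or nonreduced even for stable $E$
(see \cite{bea}, \cite{hit}). It turns out that after rescaling they approximate
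every divisor in their numerical ray.

\begin{thmB}
Suppose $\dim A\ge2$, and let $D$ be an effective divisor on $A$ with
$\Theta_C|_A\equiv cD$, $c\in\QQ$. For every $\eps>0$ there is a vector bundle $E$
on $C$ with
\[
\Theta_E=mD+R,\qquad R\ge0,\qquad m\ge(1-\eps)\,c\,\rk E .
\]
\end{thmB}

In section 3 we represent a hypersurface in $(\PP^1)^r$, up to a small error, by a
determinant in which each column involves only one factor. In section 4 we
substitute commuting matrices for the $r$ variables. Their joint eigenvalues form
a covering of $A$. The key point is a law of large numbers: on this covering the
average of the $r$ fibre classes approaches a class pulled back from $A$.
Theorems A and B are deduced in section 5. In section 6 we show that the residual
divisor $R$ in Theorem B cannot be omitted.

\section{Correspondences without fixed points}

Let $(P,\Xi)\subset JX$ be a Prym-Tyurin variety of exponent $e$, with $\Xi$
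symmetric, and let $\theta$ be the section defining $\Xi$. Let $N_P$ be the norm
endomorphism, that is, the symmetric endomorphism of $JX$ with image $P$ which is
multiplication by $e$ on $P$. To say that $P$ {\it arises from Tyurin's
construction} means that $1-N_P=\gamma_D$ for an effective symmetric divisor $D$
on $X\times X$ disjoint from the diagonal $\Delta$. We allow $D=0$, which gives
$P=JX$.

\begin{prop}\label{prop:crit}
$P$ arises from Tyurin's construction if and only if there is a theta
characteristic $\kappa$ such that $h^0(\kappa\otimes L_\alpha)$ is zero for some
$\alpha\in P$ and at least $e$ for all $\alpha\in\Xi$.
\end{prop}

The necessity is essentially due to Kanev \cite{kan}. We do not know a reference
for the converse. The proof below factors the Szeg\H{o} kernel, as Fay
\cite{fay} does for Jacobians and classical Prym varieties.

\begin{proof}
Let $\pi:X\to P$ be the Abel-Prym map, with the sign for which
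$L_\alpha=\pi^*\cO(t_\alpha^*\Xi-\Xi)$, and put $\delta(x,y)=\pi(x)-\pi(y)$. The
line bundle $\delta^*\cO(\Xi)$ is symmetric and induces $N_P$
(see \cite[Sections 11.5 and 12.2]{bl}). So the symmetric line bundles inducing
$1-N_P$ are the bundles
\[
\cN=(\kappa\boxtimes\kappa)(\Delta)\otimes\delta^*\cO(-\Xi),\qquad\kappa\in\Pic X,
\]
and $\cN|_\Delta$ is trivial exactly when $\kappa^2=\omega_X$. Fix such a $\kappa$.
Let $\cL$ be the pull-back to $X\times P$ of the normalized Poincar\'e bundle,
and put $G=R^1p_{P*}(\kappa\otimes\cL)$. We show that the following are equivalent:
\begin{enumerate}
\item[(i)] $\cN$ has a section which does not vanish on $\Delta$;
\item[(ii)] $G$ is annihilated by $\theta$;
\item[(iii)] $\kappa$ is as in the proposition.
\end{enumerate}

On $X\times X\times P$ let $a(x,y,\alpha)=\alpha+\delta(x,y)$. By the theorem of
the cube
\[
\cM:=\cN\otimes a^*\cO(\Xi)\simeq
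(\kappa\boxtimes\kappa)(\Delta)\otimes p_{13}^*\cL\otimes p_{23}^*\cL^{-1}
\otimes p_3^*\cO(\Xi).
\]
Since $h^0(P,\Xi)=1$, the sections of $\cM$ are the products of $a^*\theta$ with
the sections of $\cN$. Hence (i) says that the section $\theta$ of
$\cM|_{\Delta\times P}$ extends to $\cM$. Pushing the restriction sequence forward
by $p_{23}$ we obtain a connecting map on $X\times P$,
\[
\partial:\ p_P^*\cO(\Xi)\lra\kappa\otimes\cL^{-1}\otimes p_P^*(G(\Xi)).
\]
At $(y,\alpha)$ it is Serre dual to the evaluation of
$H^0(\kappa\otimes L_\alpha^{-1})$ at $y$. By Nakayama's lemma its images for
varying $y$ generate $G$ locally. If $\theta$ extends, then $\partial(\theta)=0$,
and (ii) follows. Conversely (ii) gives $\partial(\theta)=0$, so $\theta$ extends
locally over $X\times P$. It also shows that $\kappa\otimes L_\alpha$ has no
cohomology for $\alpha\notin\Xi$. Therefore
$p_{23*}\cM(-\Delta\times P)=0$, and the local extensions are unique and glue.
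This proves (i). The section of $\cN$ is unique up to a scalar, so its divisor is
symmetric.

Under either (ii) or (iii), $G$ is locally the cokernel of a square matrix $T$.
The corank of $T$ at $\alpha$ is $h^0(\kappa\otimes L_\alpha)$, and $\det T$
defines a divisor $\Theta_\kappa\equiv e\Xi$. Recall that $\Xi$ is reduced and that
its components $\Xi_i$ are numerically independent. If (ii) holds, then
$\Theta_\kappa=\sum a_i\Xi_i$, where $a_i$ is the generic corank along $\Xi_i$. So
$a_i=e$, which gives (iii). If (iii) holds, then $\Theta_\kappa\ge e\Xi$, and
equality follows. Along each $\Xi_i$ the order of $\det T$ then equals the corank.
So $\theta T^{-1}$ is regular in codimension one, hence everywhere. This is (ii).
\end{proof}

\section{Determinants on a product of lines}

Let $(s_j:t_j)$, $j=1,\dots,r$, be the coordinates of $(\PP^1)^r$.

\begin{lem}\label{lem:lines}
Let $Q$ be a reduced form of multidegree $(k,\dots,k)$, $k\ge1$, not divisible by
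any $s_j$ or $t_j$, and let $0<\eps<1$. There are positive integers $\nu,m$ with
$km\ge(1-\eps)\nu$ and linear maps $F_j,G_j:\CC^\nu\to\CC^{r\nu}$ such that the
square matrix
\[
\Psi=\bigl(s_1F_1+t_1G_1\ \big|\ \cdots\ \big|\ s_rF_r+t_rG_r\bigr)
\]
has nonzero determinant and has corank at least $m$ on $\{Q=0\}$. In particular
$Q^m$ divides $\det\Psi$.
\end{lem}

The proof combines two known devices. One is the linearization of a form by a
generalized Clifford algebra (see \cite{bh}). The other is push-forward under
power maps, as used for lim Ulrich sheaves (see \cite{imw}).

\begin{proof}
Let $f$ be the endomorphism of $(\PP^1)^r$ raising all coordinates to the $N$-th
power, and put $d=kN$. Then $f^*Q$ is a form of degree $d$ in the Segre
coordinates. So $f^*Q=\sum\ell_i^d$ with forms $\ell_i$ of multidegree
$(1,\dots,1)$. Let $\zeta$ be a primitive $d$-th root of unity. Choose matrices
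$\gamma_i$, of some size $\rho$, with $\gamma_i^d=1$ and
$\gamma_i\gamma_j=\zeta\gamma_j\gamma_i$ for $i<j$; tensor products of clock and
shift matrices will do. Then $B=\sum\ell_i\gamma_i$ satisfies $B^d=f^*Q\cdot1$.
The form $f^*Q$ is reduced. At the generic point of a component of $\{f^*Q=0\}$
the cokernel of $B$ is therefore annihilated by a uniformizer and has length
$\rho/d$. So $B$ has corank $\rho/d$ there.

Regard $B$ as a map $\cO(N-2,\dots,N-2)^\rho\to\cO(N-1,\dots,N-1)^\rho$ and apply
$f_*$. On each factor $\cO(N-1)$ pushes forward to $\cO^N$, and $\cO(N-2)$ to
$\cO^{N-1}\oplus\cO(-1)$. We obtain a generically bijective map
\[
\bigoplus_{I\subset\{1,\dots,r\}}\cO(-I)^{\rho(N-1)^{r-|I|}}\lra\cO^{\rho N^r},
\]
where $\cO(-I)$ has degree $-1$ on the factors in $I$ and degree 0 on the others.
Since $f$ is \'etale over the generic points of $\{Q=0\}$, this map has a kernel of
dimension at least $N^r\rho/d=\rho N^{r-1}/k$ at every point of $\{Q=0\}$.

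Delete the summands with $|I|\ge2$. Their total rank is at most
$\rho\binom r2N^{r-2}$, so along $\{Q=0\}$ the kernel still has dimension at least
\[
m:=\rho N^{r-1}/k-\rho\tbinom r2N^{r-2}.
\]
On the summand $I=\emptyset$ the map is constant and injective. Divide source and
target by this summand. Then compose with a general constant projection onto
$\cO^{r\nu}$, where $\nu=\rho(N-1)^{r-1}$. These two steps preserve generic
injectivity and do not decrease the dimension of any kernel. The result has the
form $\Psi$, and $km/\nu\ge1-k\binom r2/N$ for large $N$.
\end{proof}

\section{The spectral variety}

This section does not involve abelian varieties. Let $Z$ be a smooth irreducible
projective variety of dimension $g\ge2$. Let $W$ be a vector space and
$\cS\subset W\otimes\cO_Z$ a subbundle of rank $n$ such that $z\mapsto\cS_z$ is
injective. Then $\Lambda=c_1(\cS^*)$ is ample. Suppose $\Lambda\equiv\mu D$ for an
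effective divisor $D$ and $\mu\in\QQ$, and choose a divisor $D_q\in|qD|$ for every
$q\ge1$.

\begin{thm}\label{thm:det}
Let $0<\eps<1$. For all sufficiently large and divisible $q$ there are positive
integers $M,m$ and a linear map $W^M\to\CC^{nM}$ whose restriction
$\varphi:\cS^M\to\cO_Z^{nM}$ has the following properties:
\begin{enumerate}
\item[(a)] $\det\varphi\ne0$ and $\dv(\det\varphi)\ge mD_q$;
\item[(b)] $\varphi$ has corank at least $m$ at every point of $D_q$;
\item[(c)] $mq\ge(1-\eps)M\mu$.
\end{enumerate}
\end{thm}

Note that $\dv(\det\varphi)\equiv M\mu D$. So (c) says that $mD_q$ is almost the
whole divisor.

Fix $r\ge2g+1$ and choose successively very general pairs of linear maps
$A_j,B_j:W\to\CC^n$, $j=1,\dots,r$. Let $\PP(\cS)$ be the bundle of lines in $\cS$.
In the $r$-fold fibre product of $\PP(\cS)\times\PP^1$ over $Z$ define the
{\it spectral variety}
\[
Y=\bigl\{(z;\,[v_j],(s_j:t_j))_j\ \big|\ t_jA_jv_j=s_jB_jv_j\ \text{ for all } j\bigr\},
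\]
with its projections $\sigma:Y\to Z$ and $w:Y\to(\PP^1)^r$. Call $z\in Z$
{\it good} if each of the binary forms
\[
\chi_{j,z}(s,t)=\det\bigl((tA_j-sB_j)|_{\cS_z}\bigr)
\]
has $n$ distinct zeros. Any given point is good for general $A_j,B_j$. So the good
points form an open set which meets every component of every $D_q$. Over this set
$\sigma$ is \'etale of degree $n^r$.

\begin{lem}\label{lem:Y}
$Y$ is smooth and irreducible of dimension $g$, and $w$ is birational onto its
image.
\end{lem}

\begin{proof}
Let $Y_j$ be the variety defined by the first $j$ pairs, with $Y_0=Z$. Then $Y_j$
is cut out in $Y_{j-1}\times_Z\PP(\cS)\times\PP^1$ by $n$ general members of a base
point free linear system. The image of the associated morphism is
$\bigl(\bigcup_z\PP(\cS_z)\bigr)\times\PP^1$. It has dimension at least $n+1$,
because $\cS_z$ varies. The first assertion follows by induction from Bertini's
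theorems (see \cite[Theorem 3.3.1]{laz} for irreducibility).

Let $R_j\subset Z\times Z$ be the set of pairs $z\ne z'$ such that $\chi_{i,z}$ and
$\chi_{i,z'}$ have a common zero for each $i\le j$. For fixed $z\ne z'$, the maps
$W\to\CC^n$ which are singular on $\cS_z$, respectively on $\cS_{z'}$, form two
distinct irreducible hypersurfaces in $\PP(\Hom(W,\CC^n))$. A general line misses
their intersection. Hence $R_j$ contains no component of $R_{j-1}$, and $R_{2g+1}$
is empty. So two points of $Y$ with the same image under $w$ lie over the same $z$.
If $z$ is good they are equal, since a simple zero of $\chi_{j,z}$ determines
$[v_j]$.
\end{proof}

Let $e_j$ be the pull-back to $Y$ of a point of the $j$-th line, and put
\[
H=e_1+\dots+e_r,\qquad\beta=\frac rn\,\sigma^*\Lambda .
\]
The next lemma is the law of large numbers mentioned in the introduction.

\begin{lem}\label{lem:lln}
For $0\le i\le g$ we have
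$H^i\cdot\beta^{g-i}=\beta^g\prod_{l=0}^{i-1}(1-l/r)$. Consequently, for any given
$\tau<1$, the class $H-\tau\beta$ is big once $r$ is large enough.
\end{lem}

\begin{proof}
Let $\xi_j$ be the class of $\cO(1)$ on the $j$-th copy of $\PP(\cS)$. The class of
$Y$ in the fibre product is $\prod_j(\xi_j+e_j)^n$. Under
$\PP(\cS)\times\PP^1\to Z$ the class $(\xi_j+e_j)^n$ pushes forward to $n$, and
$e_j(\xi_j+e_j)^n=e_j\xi_j^n$ pushes forward to $\Lambda$. Hence
$\sigma_*(e_{j_1}\cdots e_{j_i})=n^{r-i}\Lambda^i$ for distinct indices. Since
$e_j^2=0$, we get
\[
\sigma_*H^i=r(r-1)\cdots(r-i+1)\,n^{r-i}\Lambda^i ,
\]
which is the first assertion.

The classes $H$ and $\beta$ are nef and big. Let $s$ be the largest number for
which $H-s\beta$ is pseudoeffective. The Diskant inequality of Boucksom, Favre and
Jonsson \cite[Theorem F]{bfj}, valid for any two nef and big classes, states that
\[
(H^{g-1}\beta)^{\frac g{g-1}}-(H^g)(\beta^g)^{\frac1{g-1}}\ \ge\
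\Bigl((H^{g-1}\beta)^{\frac1{g-1}}-s\,(\beta^g)^{\frac1{g-1}}\Bigr)^g .
\]
With $x=H^{g-1}\beta/\beta^g$ and $y=H^g/\beta^g$ this gives
\[
s\ \ge\ x^{\frac1{g-1}}-\bigl(x^{\frac g{g-1}}-y\bigr)^{1/g}.
\]
Both $x$ and $y$ tend to 1 as $r\to\infty$. So $s>\tau$ for large $r$, and then
$H-\tau\beta=(H-s\beta)+(s-\tau)\beta$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Choose a rational number $0<\tau<1$ with $\tau^2\ge1-\eps$, and choose $r$ by
Lemma \ref{lem:lln}. For sufficiently divisible $q$ define the integer $k$ by
\begin{equation}\label{eq:k}
q=\tau kr\mu/n .
\end{equation}
Then $kH-q\sigma^*D\equiv k(H-\tau\beta)$ runs through the multiples of a fixed big
divisor. Hence the sections of $kH$ whose divisor contains $\sigma^*D_q$ form a
space of dimension at least $c_0k^g$, for a constant $c_0>0$ and all large $k$.
On the other hand $w$ is birational onto its image. So the pull-backs of forms of
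multidegree $(k,\dots,k)$ have codimension $O(k^{g-1})$ in $H^0(Y,kH)$. For large
$q$ there is therefore such a form $Q$ with
\begin{equation}\label{eq:Q}
w^*Q\ne0,\qquad\dv(w^*Q)\ge\sigma^*D_q .
\end{equation}
We may add to $Q$ a general form vanishing on $w(Y)$. For large $k$ these forms
have base locus $w(Y)$, which has codimension at least 2. By Bertini's theorem we
may thus assume that $Q$ is reduced and not divisible by any coordinate. Lemma
\ref{lem:lines} provides $\Psi$, $\nu$ and an integer $m_0$ with $km_0\ge\tau\nu$
such that $\Psi$ has corank at least $m_0$ on $\{Q=0\}$.

Now we substitute $(A_j,B_j)$ for $(s_j,t_j)$. Put $U=(\CC^n)^{\otimes r}$, and let
$U_j$ be the bundle obtained from $U$ by replacing the $j$-th factor by $\cS$.
Acting on that factor, $A_j$ and $B_j$ map $U_j$ to $U\otimes\cO_Z$. Define
\[
\varphi=\bigl(F_j\otimes A_j+G_j\otimes B_j\bigr)_j:\
\bigoplus_{j=1}^r\CC^\nu\otimes U_j\lra\CC^{r\nu}\otimes U\otimes\cO_Z .
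\]
The source is $\cS^M$ with $M=r\nu n^{r-1}$, and $\varphi$ is the restriction of a
linear map $W^M\to\CC^{nM}$.

In a small analytic neighbourhood of a good point let $(s_{ji}:t_{ji})$,
$i=1,\dots,n$, be the zeros of $\chi_j$, with corresponding vectors $v_{ji}$. Write
\[
A_jv_{ji}=s_{ji}u_{ji},\qquad B_jv_{ji}=t_{ji}u_{ji}.
\]
For fixed $j$ the $v_{ji}$ form a frame of $\cS$, because the zeros are distinct.
The $u_{ji}$ form a frame of $\CC^n\otimes\cO$, because a general member of the
pencil is invertible. In the tensor products of these frames
\[
\varphi=\bigoplus_y\Psi(w(y)),
\]
where $y$ runs through the $n^r$ local sections of $\sigma$.

It remains to make sure that $\det\Psi$ does not vanish identically on $w(Y)$.
For this we choose the last projection in the proof of Lemma \ref{lem:lines} with
respect to a point $p\in w(Y)$ with $Q(p)\ne0$. The matrix $B$ of that proof is
invertible wherever $f^*Q\ne0$, so $f_*B$ is bijective at $p$. Deleting summands and
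dividing by the constant summand preserves injectivity at $p$. A general
projection then makes $\Psi(p)$ invertible. Since $Y$ is irreducible,
$\det\varphi\ne0$.

Put $m=m_0n^r$. By \eqref{eq:Q} and the local decomposition, (a) and (b) hold on
the set of good points. This set meets every component of $D_q$, so they hold on
$Z$. Finally \eqref{eq:k} gives
\[
mq=\tau\,km_0\,r\mu\,n^{r-1}\ \ge\ \tau^2\,r\nu n^{r-1}\mu\ \ge\ (1-\eps)M\mu .
\qedhere
\]
\end{proof}

\begin{rem}
One may take for $Z$ a Grassmannian. The theorem then gives, for any hypersurface
and in particular for any Chow form, a matrix linear in the Stiefel coordinates
whose determinant is a power of the given equation times a factor of arbitrarily
small relative degree.
\end{rem}

\section{Construction of the Prym-Tyurin varieties}

Let $A\subset JC$ be an abelian subvariety of dimension $g\ge2$. Fix $x\in C$, and
normalize the Poincar\'e bundle so that it is trivial on $\{x\}\times A$. For a
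vector bundle $V$ on $C$, evaluation at $x$ then maps $H^0(V\otimes L_\alpha)$ to
the fixed vector space $V_x$.

\begin{lem}\label{lem:seed}
There is a vector bundle $V$ on $C$, of some rank $2n$ and with $\chi(V)=n$, such that
\[
H^1(V\otimes L_\alpha)=H^0(V(-x)\otimes L_\alpha)=0\quad\text{for all }\alpha\in A,
\]
and such that the subspaces $\cS_\alpha=H^0(V\otimes L_\alpha)\subset V_x$ are
pairwise distinct.
\end{lem}

\begin{proof}
Let $f:C'\to C$ be a cyclic covering of degree $2g+2$ which is totally ramified
somewhere and unramified over $x$. Then $f^*:JC\to JC'$ is injective. Let $h$ be
the genus of $C'$, and write $f^*x=T_1+T_2$ with effective divisors of degree
$g+1$. Consider the line bundles $L\in\Pic^{h+g}(C')$ with
\[
H^1(L\otimes f^*L_\alpha)=H^0(L(-f^*x)\otimes f^*L_\alpha)=0
\quad\text{for all }\alpha\in A .
\]
Each condition says that a line bundle of degree $h-g-2$ has no sections. So these
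$L$ form an open set $\Omega$ whose complement has dimension at most $h-2$. For
$L\in\Omega$ the bundle $f_*L$ has rank $2g+2$, Euler characteristic $g+1$, and the
required vanishing.

Let $\alpha\ne\alpha'$. The conditions $h^0(L(-T_1)\otimes f^*L_\alpha)>0$ and
$h^0(L(-T_1)\otimes f^*L_{\alpha'})>0$ define distinct translates of the theta
divisor of $C'$. So some $L\in\Omega$ satisfies the first and not the second. For
$f_*L$ the space $\cS_\alpha$ then contains a nonzero vector vanishing on $T_1$,
and $\cS_{\alpha'}$ does not. By noetherianity finitely many bundles $f_*L$
separate all pairs. Let $V$ be their direct sum.
\end{proof}

\begin{prop}\label{prop:E}
Suppose $\Theta_C|_A\equiv cD$ with $D$ effective. Let $D_q\in|qD|$ be given for all
$q$, and let $0<\eps<1$. For all sufficiently large and divisible $q$ there are a
vector bundle $E$ on $C$ admitting a divisor $\Theta_E$ on $A$, and an integer $m$,
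such that
\[
mq\ge(1-\eps)\,c\,\rk E,\qquad\Theta_E\ge mD_q,\qquad
h^0(E\otimes L_\alpha)\ge m\ \text{ for }\alpha\in D_q .
\]
\end{prop}

\begin{proof}
The spaces of Lemma \ref{lem:seed} form a subbundle $\cS\subset V_x\otimes\cO_A$ of
rank $n$. By Grothendieck-Riemann-Roch, $c_1(\cS^*)\equiv2n\,\Theta_C|_A$. Apply
Theorem \ref{thm:det} with $\mu=2nc$. The resulting map $V_x^M\to\CC^{nM}$ is
surjective, since $\det\varphi\ne0$. Let $E$ be the kernel of the composition
\[
V^M\lra V_x^M\lra\CC^{nM}.
\]
It has rank $2nM$ and Euler characteristic 0. The two-term complex $\varphi$
computes the cohomology of $E\otimes L_\alpha$, so $\Theta_E=\dv(\det\varphi)$. The
assertions now follow from Theorem \ref{thm:det}, because $M\mu=c\,\rk E$.
\end{proof}

Taking $D_q=qD$ proves Theorem B. To pass from vector bundles to line bundles we
use the spectral curves of Beauville, Narasimhan and Ramanan \cite{bnr}.

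\begin{lem}\label{lem:spectral}
Let $F$ be a vector bundle on a smooth irreducible curve $C$, with a nondegenerate
symmetric form with values in $\omega_C$. There are a covering $f:X\to C$ of degree
$\rk F$, with $X$ smooth and irreducible and $f^*:JC\to JX$ injective, and a theta
characteristic $\kappa$ on $X$ with $f_*\kappa=F$.
\end{lem}

\begin{proof}
Let $L$ be a sufficiently ample line bundle and $\phi:F\to F\otimes L$ a general
self-adjoint map. Let $X$ be the curve $\det(\lambda-\phi)=0$ in the total space of
$L$. The symmetric matrices of corank at least 2 have codimension 3, and the
symmetric determinantal hypersurface is smooth elsewhere. So $X$ is smooth by
Bertini's theorem. Since $f_*\cO_X=\bigoplus_{0\le i<\rk F}L^{-i}$, we have
$h^0(f^*\eta)=h^0(\eta)$ for all $\eta\in JC$. Hence $X$ is connected and $f^*$ is
injective. By \cite[Proposition 3.6]{bnr}, $F=f_*\kappa$ for a line bundle
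$\kappa$. As $\phi$ is self-adjoint, the form is an isomorphism of
$f_*\cO_X$-modules
\[
f_*\kappa\simeq(f_*\kappa)^*\otimes\omega_C=f_*(\omega_X\otimes\kappa^{-1}).
\]
Thus $\kappa^2\simeq\omega_X$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $\eps<1$. By \cite[Corollary 12.2.4]{bl}, $P$ is a Prym-Tyurin
variety of some exponent $c$ for a smooth irreducible curve $C$. Let $\pi:C\to P$
be the Abel-Prym map, normalized as in section 2. Since $\Xi$ is symmetric,
multiplication by $N$ pulls it back to a member of $|N^2\Xi|$. Apply Proposition
\ref{prop:E} to $D=\Xi$, with $D_q=[N]^*\Xi$ whenever $q=N^2$. For a suitable $N$
we obtain $E$ and $m$ with
\begin{equation}\label{eq:E}
mN^2\ge(1-\eps)\,c\,\rk E,\qquad
h^0(E\otimes L_{\alpha'})\ge m\ \text{ whenever }N\alpha'\in\Xi .
\end{equation}

Let $p:C_1\to C$ be the pull-back of $[N]:P\to P$ by $\pi$, and $\pi_1:C_1\to P$
the second projection. Put $L^1_\alpha=\pi_1^*\cO(t_\alpha^*\Xi-\Xi)$. Then
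$L^1_{N\alpha'}=p^*L_{\alpha'}$ and $p_*\cO_{C_1}=\bigoplus_{N\eta=0}L_\eta$. For
every vector bundle $E'$ on $C$ it follows that
\begin{equation}\label{eq:sum}
h^0(p^*E'\otimes L^1_\alpha)=\sum_{N\alpha'=\alpha}h^0(E'\otimes L_{\alpha'}).
\end{equation}
Taking $E'=\cO_C$ we see that $C_1$ is connected and that
$\alpha\mapsto L^1_\alpha$ embeds $P$ in $JC_1$. The composition of this embedding
with $[N]$ is $p^*|_P$, and $p$ has degree $N^{2g}$. So $P$ is a Prym-Tyurin variety
of exponent $N^{2g-2}c$ for $C_1$.

By \eqref{eq:E} and \eqref{eq:sum}, $h^0(p^*E\otimes L^1_\alpha)$ is zero for
general $\alpha$ and at least $N^{2g}m$ on $\Xi$. Since $\chi(p^*E)=0$ and $\Xi$ is
symmetric, Serre duality gives the same for $p^*E^*\otimes\omega_{C_1}$. Apply
Lemma \ref{lem:spectral} to
\[
F=p^*E\oplus(p^*E^*\otimes\omega_{C_1})
\]
with its hyperbolic form. We obtain $f:X\to C_1$ and $\kappa$. The map $f^*$
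realizes $P$ as a Prym-Tyurin variety for $X$ of exponent
\[
e=2\,\rk E\cdot N^{2g-2}c .
\]
The number $h^0(\kappa\otimes f^*L^1_\alpha)=h^0(F\otimes L^1_\alpha)$ is zero for
general $\alpha$. For $\alpha\in\Xi$ it is at least $2N^{2g}m\ge(1-\eps)e$.
\end{proof}

\section{The residual divisor}

For a fixed curve Theorem B is false with $\eps=0$. The obstruction is the Ceresa
cycle $C-(-1)_*C$. For very general $C$ of genus at least 3 its Abel-Jacobi
invariant has infinite order in the primitive intermediate Jacobian, the one
attached to $H^{2g-3}(JC)/\Theta^{g-2}H^1(JC)$ (see \cite{cer}, \cite{hai}).

\begin{prop}
Let $C$ be a very general curve of genus $g\ge4$ and $D\in|l\Theta|$ a smooth
divisor on $JC$. Then no multiple of $D$ is the theta divisor of a vector bundle
on $C$.
\end{prop}

\begin{proof}
We use Chow groups with rational coefficients, the Fourier transform $\mathcal F$
and the decomposition $[C]=\sum C_{(s)}$ of \cite{bea2}. Suppose that $\Theta_E$ is
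supported on $D$. The complex $K$ on $JC$ which computes the cohomology of the
bundles $E\otimes L_\alpha$ is exact outside $D$. So $\ch_2(K)$ is the push-forward
of a divisor class on $D$. By the Lefschetz theorem for Picard groups,
$\ch_2(K)=D\cdot\eta$ with $\eta\in\Pic(JC)_\QQ$.

By Grothendieck-Riemann-Roch, $\ch_2(K)$ is the sum of
$\pm\rk E\cdot\mathcal F(C_{(1)})$ and a linear combination of squares of
algebraically trivial divisors. These cycles are homologically trivial, and the
squares have trivial Abel-Jacobi invariant. By hard Lefschetz $\eta$ is
homologically trivial. Hence the Abel-Jacobi invariant of $\mathcal F(C_{(1)})$
lies in the subtorus attached to $\Theta\cdot H^1\subset H^3$. The Fourier
isomorphism $H^{2g-3}\to H^3$ carries $\Theta^{g-2}H^1$ onto $\Theta\cdot H^1$. So
the invariant of $C_{(1)}$ in the primitive intermediate Jacobian is torsion. The
invariant of the Ceresa cycle is twice that of $C_{(1)}$, which is a contradiction.
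\end{proof}

This argument does not bear on the case $\eps=0$ of Theorem A, where the curve is
free to vary.

\end{document}
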